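# An elementary proof that the symmetric groups are expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassabov proved that the alternating and symmetric groups have explicit generating sets of bounded size whose Cayley graphs are expanders. We give a short, self-contained proof for all degrees $n$. It uses only basic facts about finite fields, permutations and symmetric matrices. It yields six explicit generators for $\mathrm{Alt}(n)$, seven for $\mathrm{Sym}(n)$, and the expansion constant $10^{-12}$.

## 1. The theorem and its earlier proofs

The Cayley graph $\mathrm{Cay}(\Gamma,S)$ of a finite group $\Gamma$ joins $g$ to $sg$ for all $g\in\Gamma$ and $s\in S$. For $A\subseteq\Gamma$, let $\partial A$ be the set of vertices outside $A$ that have a neighbour in $A$. The graph is an *$\varepsilon$-expander* if $|\partial A|>\varepsilon|A|$ whenever $0<|A|\le|\Gamma|/2$.

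We prove Kassabov's theorem [K1, Theorems 2 and 3] in the following form.

**Theorem.** *For every $n\ge3$, let $S_n$ be the set of at most six even permutations defined in Section 2. Then*
$$\mathrm{Cay}\big(\mathrm{Alt}(n),S_n\big)\qquad\text{and}\qquad \mathrm{Cay}\big(\mathrm{Sym}(n),S_n\cup\{(1\,2)\}\big)$$
*are $10^{-12}$-expanders.*

### Earlier proofs

I know of three earlier routes. Each first treats a special sequence of degrees. The remaining degrees then follow by the bounded product decomposition in [K1, §4].

1. **Kassabov's proof** [K1] combines relative property (T) over noncommutative rings, bounded generation, Roichman's character estimates, and a random walk on tuples of points. The arXiv version obtains at most $10^9$ generators, and states without proof that $20$ suffice for large $n$.

2. **Automorphisms of free groups.** Gilman [G] constructed alternating quotients of $\mathrm{Aut}(F_k)$. Property (T) for $\mathrm{Aut}(F_5)$ was proved with a computer in [KNO]. For large $k$ there are now computer-free proofs by limiting arguments, due to Nitsche and to Sauer and Schesler; see [SS].

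3. **Polynomial shears.** The simplest earlier route I know is that of Caprace and Kassabov [CK], with a variant by Bartholdi and Kassabov [BK]. It gives three expanding generators for $\mathrm{Alt}(p^3-1)$ and two for $\mathrm{Alt}(p^7-1)$, where $p$ is an odd prime. These papers prove property (T) for a group of polynomial maps, using angle estimates in representations of nilpotent groups and the criterion of [K2]. They then prove that certain finite actions are highly transitive. Finally they identify the images as alternating groups, using either the classification of finite simple groups or theorems of Babai and Pyber.

### What is new

The contribution is a complete proof that needs none of the results just listed. We keep the basic idea of [CK]: three groups of quadratic shears whose fixed spaces are pairwise nearly orthogonal. Each step is replaced by a direct argument.

* **Generation (Lemma 1).** We work in characteristic $11$ and add one translation to the generators. The three groups then have bounded order. The translation removes the fixed point, the invariant subsets coming from subfields, and the Frobenius symmetry that complicate the fixed-characteristic case of [CK]. We then write down a $3$-cycle, so neither high transitivity nor a recognition theorem is needed.
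* **Spectral gap (Lemmas 2 and 3).** The angle estimate reduces to the fact that a quadratic polynomial is determined by three values. No irreducible representations, characters or infinite groups appear.
* **All degrees (Lemma 4).** We use the fact that every permutation is a product of two involutions. This step costs only two more generators.

Other borrowed ideas are credited where they are used, and are proved here.

## 2. The generators

Permutations are composed from right to left. Put $\tau=(1\,2)$.

For $3\le n<1331$, let $S_n$ consist of $(1\,2\,3)$ and whichever of $(3\,4\cdots n)$ and $\tau\,(3\,4\cdots n)$ is even. We return to these degrees at the very end.

Now let $n\ge1331=11^3$. Let $q$ be the largest power of $11$ with $q^3\le n$, and put $m=q^3$. Thus
$$m\le n<1331\,m.$$
Let $F$ be the field with $q$ elements, and let $t$ generate its multiplicative group. Identify $F^3$ with $\{1,\dots,m\}$ in any way, for instance lexicographically with $F$ ordered as $0,t,t^2,\dots,t^{q-1}$.

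The first four elements of $S_n$ fix all points greater than $m$, and act on $F^3$ by
$$
\begin{aligned}
\alpha_0(x,y,z)&=(x+t,\;y,\;z), &\qquad \alpha_1(x,y,z)&=(x+y,\;y,\;z),\\
\alpha_2(x,y,z)&=(x+y^2,\;y,\;z), & \sigma(x,y,z)&=(y,\;z,\;x).
\end{aligned}
$$
The last two are powers of cycles. With $d=4m/11$, they are
$$\lambda=(3,\,4,\,\dots,\,n)^d,\qquad \mu=(d+3,\,d+4,\,\dots,\,n)^d .$$
All six are even, because the first four have odd order and $d$ is even. The formulas for $\alpha_1,\alpha_2,\sigma$ are those used over prime fields in [CK].

**Shears.** For a function $\varphi:F^2\to F$, let $X(\varphi)$ be the permutation of $F^3$ that adds $\varphi(y,z)$ to $x$. In the same way, $Y(\cdot)$ and $Z(\cdot)$ add a function of the other two coordinates to $y$ and to $z$, respectively. For every $f:F\to F$, direct substitution gives
$$
X(\varphi)X(\psi)=X(\varphi+\psi),\qquad
Y(f(z))^{-1}\,X(\varphi(y,z))\,Y(f(z))=X\big(\varphi(y+f(z),z)\big).
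\tag{1}
$$
The same rules hold with the coordinates permuted.

Let $W$ be the three-dimensional $\mathbb F_{11}$-vector space of functions
$$\xi\mapsto c_0t+c_1\xi+c_2\xi^2\qquad(c_0,c_1,c_2\in\mathbb F_{11}).$$
Define three groups of order $11^3$:
$$H_1=\{X(f(y)):f\in W\},\quad H_2=\{Y(f(z)):f\in W\},\quad H_3=\{Z(f(x)):f\in W\}.$$
Then
$$H_1=\{\alpha_0^{c_0}\alpha_1^{c_1}\alpha_2^{c_2}:-5\le c_i\le5\},\qquad H_2=\sigma^{-1}H_1\sigma,\qquad H_3=\sigma H_1\sigma^{-1}.\tag{2}$$
Let $G=\langle H_1,H_2,H_3\rangle$. It is normalised by $\sigma$.

## 3. Generation

**Lemma 1.** $G=\mathrm{Alt}(m)$.

*Proof.* The generators of $G$ are even, so it suffices to show that $G$ contains every $3$-cycle of $F^3$.

*Step 1: $G$ contains every shear that adds to one coordinate an arbitrary function of one other coordinate.*

Conjugating $Y(z)$ by $Z(x)$ gives $Y(z+x)$, so $Y(x)\in G$. By (1), conjugating $X(y)$ by $Y(f(z))$ gives $X(y)X(f(z))$. Likewise, conjugating $Y(x)$ by $X(f(z))$ gives $Y(x)Y(f(z))$. Hence, for any $f:F\to F$,
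$$X(f(z))\in G\iff Y(f(z))\in G.$$
Let $R$ be the set of functions $f$ satisfying these equivalent conditions. It is an additive group containing the constant $t$ and the identity function.

Let $f,h\in R$. Conjugate $X(y^2)$ by $Y(f(z))$, by $Y(h(z))$ and by their product. The identity
$$(y+f+h)^2-(y+f)^2-(y+h)^2+y^2=2fh$$
then shows that $2fh\in R$, and so $fh=6\cdot2fh\in R$. Thus $R$ is closed under multiplication. It therefore contains all constants and all polynomial functions. By Lagrange interpolation, it contains all functions $F\to F$. Conjugation by powers of $\sigma$ gives the other four ordered pairs of coordinates.

*Step 2: $G$ contains a $3$-cycle.*

Let $\delta:F\to F$ equal $1$ at $0$ and vanish elsewhere. By Step 1 and (1), $G$ contains
$$u=X\big(\delta(y+\delta(z))-\delta(y)\big),\qquad v=Z\big(\delta(y-\delta(x))-\delta(y)\big).$$
Their supports are
$$\{z=0,\ y\in\{0,-1\}\}\qquad\text{and}\qquad\{x=0,\ y\in\{0,1\}\},$$
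which meet only at the origin $o$. So $u$ agrees with the transposition $\rho=(o,\,uo)$ on the support of $v$. Therefore
$$uvu^{-1}v^{-1}=\rho\, v\rho v^{-1}=(o,\,uo)(vo,\,uo).$$
This is a $3$-cycle on the non-collinear points $o$, $uo=(-1,0,0)$ and $vo=(0,0,-1)$.

*Step 3: $G$ contains all $3$-cycles.*

By Step 1, $G$ contains all translations and all elementary matrices, hence all affine maps of $F^3$ of determinant $1$. These act transitively on ordered non-collinear triples, since two independent vectors extend to a basis of determinant $1$. So $G$ contains every $3$-cycle on non-collinear points. If $a,b,c$ are collinear, choose $e$ off their line and use $(a\,b\,c)=(a\,b\,e)(e\,b\,c)$. ∎

Obtaining all polynomial shears from a quadratic one is the idea behind a theorem of Derksen; see [MW], which also treats finite fields. The commutator trick in Step 2 is classical.

## 4. The spectral gap

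Let $\Gamma$ be $\mathrm{Alt}(n)$ or $\mathrm{Sym}(n)$. It acts on the Euclidean space $\mathbb R^\Gamma$ by left translation. For a subgroup $K$, the average
$$P_K=\frac1{|K|}\sum_{g\in K}g$$
is the orthogonal projection onto the $K$-fixed vectors. Write $P_i=P_{H_i}$.

**Lemma 2.** *For $i\ne j$, every eigenvalue of $P_i+P_j$ either equals $2$ or is at most $1+1/\sqrt5$.*

*Proof.* After conjugating by a power of $\sigma$, we may assume that $\{i,j\}=\{1,2\}$. For $h\in W$ put
$$E_h=Y(h(z))^{-1}\,P_1\,Y(h(z)),\qquad\text{and let}\qquad M=\frac1{|W|}\sum_{h\in W}E_h .$$

*Claim: every eigenvalue of $M$ either equals $1$ or is at most $1/5$.*

By (1), $E_h$ is the average of the group $\{X(f(y+h(z))):f\in W\}$. All shears $X(\varphi)$ commute, so the projections $E_h$ commute and have a common eigenbasis. Fix a vector $e$ of this basis. Call $h$ *good* if $E_he=e$; otherwise $E_he=0$. The eigenvalue of $M$ on $e$ is the proportion of good elements of $W$.

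The set $N=\{\varphi:X(\varphi)e=e\}$ is an additive group of functions $F^2\to F$, hence a vector space over $\mathbb F_{11}$. An element $h$ is good exactly when $f(y+h(z))\in N$ for all $f\in W$.

Consider a line $\{h+kh':k\in\mathbb F_{11}\}$ in $W$. Each $f\in W$ has degree at most two, so
$$f\big(y+h(z)+kh'(z)\big)=\varphi_0+k\varphi_1+k^2\varphi_2,$$
where the functions $\varphi_0,\varphi_1,\varphi_2$ do not depend on $k$. If this expression lies in $N$ for three values of $k$, then by interpolation it lies in $N$ for all $k$. Thus a line with three good points consists entirely of good points.

Suppose that some $h$ is not good. The lines through $h$ partition $W\setminus\{h\}$ into sets of ten points, each with at most two good points. So at most one fifth of $W$ is good. This proves the claim.

Now suppose that $(P_1+P_2)v=(1+c)v$, with $v\ne0$ and $c>0$. Applying $P_1$ and $P_2$ to this equation gives
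$$P_1P_2v=cP_1v,\qquad P_2P_1v=cP_2v.$$
The vector $w=P_2v$ is nonzero, since otherwise $P_1$ would have the eigenvalue $1+c>1$. It is fixed by $H_2$, so
$$Mw=\frac1{|W|}\sum_{h\in W}Y(h(z))^{-1}P_1w=P_2P_1w=c^2w.$$
By the claim, $c=1$ or $c\le1/\sqrt5$. ∎

Passing from pairs of subgroups to the whole group is the method of [DJ, EJ, K2]. For three subgroups it suffices to square one matrix, as in Knabe's argument for spin chains [Kn]. For symmetric matrices, $B\le C$ means that $C-B$ is positive semidefinite.

**Lemma 3.** $\displaystyle I-P_G\le10\sum_{i=1}^3(I-P_i)$.

*Proof.* Put $Q_i=I-P_i$ and $\Delta=Q_1+Q_2+Q_3\ge0$. By Lemma 2, for $i\ne j$ every nonzero eigenvalue of $Q_i+Q_j$ is at least $1-1/\sqrt5>0.55$. Using $Q_i^2=Q_i$, we get
$$\Delta^2+\Delta=\sum_{i<j}(Q_i+Q_j)^2\ \ge\ 0.55\sum_{i<j}(Q_i+Q_j)=1.1\,\Delta .$$
So every nonzero eigenvalue of $\Delta$ is at least $1/10$. The kernel of $\Delta$ consists of the vectors fixed by all three groups $H_i$, which is the image of $P_G$. ∎

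## 5. From $m$ points to $n$ points

Put $r=3700$. Note that $n/d<1331\cdot11/4<r$ and $2d+2\le m$.

**Lemma 4.** *Every element of $\mathrm{Alt}(n)$ is a product of at most $2r^2$ permutations of the form $w^{-1}gw$, where $g\in\mathrm{Alt}(m)$ and $w=\mu^j\lambda^i$ with $0\le i,j<r$.*

*Proof.* Call the sets $w^{-1}\{1,\dots,m\}$ *windows*. There are at most $r^2$ windows, and each contains $1$ and $2$. The permitted factors are exactly the even permutations supported in a window.

We first show that any two points $a,b$ lie in a common window. The permutation $\lambda$ fixes $1,2$ and rotates the circle $3,\dots,n$ by $d$ steps. Such a rotation cannot jump over an arc of $d$ consecutive points, so $\lambda^i(a)\le d+2$ for some $0\le i<r$. Similarly, $\mu$ fixes $1,\dots,d+2$ and rotates the remaining points by $d$ steps, so $\mu^j\lambda^i(b)\le2d+2$ for some $0\le j<r$. Since $\mu$ fixes $\lambda^i(a)$, the permutation $\mu^j\lambda^i$ sends both $a$ and $b$ into $\{1,\dots,m\}$.

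An involution is a product of disjoint transpositions. Assign each transposition to a window containing its two points, and collect those assigned to the same window. This writes the involution as a product of at most $r^2$ permutations, each supported in a window.

Every permutation is a product of at most two involutions: on each cycle, $x\mapsto x+1$ is $x\mapsto-x$ followed by $x\mapsto1-x$. So any $\pi\in\mathrm{Alt}(n)$ can be written as $\pi_1\cdots\pi_k$, with $k\le2r^2$ and each $\pi_l$ supported in a window.

It remains to make the factors even. Let $\tau_l\in\{1,\tau\}$ have the same sign as $\pi_1\cdots\pi_l$, so that $\tau_0=\tau_k=1$. Then
$$\pi=(\tau_0\pi_1\tau_1)(\tau_1\pi_2\tau_2)\cdots(\tau_{k-1}\pi_k\tau_k).$$
Each factor is even. It is still supported in a window, because every window contains $1$ and $2$. ∎

## 6. Proof of the theorem

Let $(\Gamma,S)$ be $(\mathrm{Alt}(n),S_n)$ or $(\mathrm{Sym}(n),S_n\cup\{\tau\})$. Fix $A\subseteq\Gamma$ with $0<|A|\le|\Gamma|/2$, and put
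$$\beta=|\partial A|,\qquad \ell(g)=|gA\setminus A|\quad(g\in\Gamma).$$
Then
$$\ell(gh)\le\ell(g)+\ell(h),\qquad \ell(g^{-1})=\ell(g),\qquad \ell(s)\le\beta\ \text{ for } s\in S.$$
Also $\ell(g)=|A|-\langle g\mathbf 1_A,\mathbf 1_A\rangle$. Hence, for every subgroup $K\le\Gamma$,
$$\frac1{|K|}\sum_{g\in K}\ell(g)=\big\langle(I-P_K)\mathbf 1_A,\mathbf 1_A\big\rangle.\tag{3}$$
For $K=\Gamma$ the right side is $|A|(1-|A|/|\Gamma|)\ge|A|/2$. So $\beta>10^{-12}|A|$ will follow once we show that
$$\ell(g)\le4.5\cdot10^{11}\,\beta\qquad\text{for all }g\in\Gamma.\tag{4}$$

**The case $n\ge1331$.** By (2), $\ell\le15\beta$ on $H_1$, and $\ell\le17\beta$ on $H_2$ and $H_3$. By (3) and Lemma 3, the mean of $\ell$ over $G$ is at most $10(15+17+17)\beta\le500\beta$.

For $g\in G$, average the inequality $\ell(g)\le\ell(gh)+\ell(h)$ over $h\in G$. This gives $\ell\le1000\beta$ on $G$, which is $\mathrm{Alt}(m)$ by Lemma 1.

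Each factor in Lemma 4 therefore has $\ell\le(1000+4r)\beta$. Allowing one more factor $\tau$ for an odd permutation, we obtain
$$\ell(g)\le\big(2r^2(1000+4r)+1\big)\beta\le4.5\cdot10^{11}\,\beta\qquad(g\in\Gamma).$$
This is (4).

**The case $3\le n<1331$.** Conjugating $(1\,2\,3)^{\pm1}$ by powers of the other generator expresses each $(1\,2\,k)^{\pm1}$ as a word of length at most $2n$. For $k\ge3$, any point of $\{1,\dots,k\}$ can be sent to $k$ by at most two such $3$-cycles supported in $\{1,\dots,k\}$. By induction, every even permutation is a product of at most $2n$ of them. Hence $\ell\le(4n^2+1)\beta$ on $\Gamma$, which gives (4).

In both cases the Cayley graph is a $10^{-12}$-expander. In particular it is connected, so $S$ generates $\Gamma$. ∎

## References

These are cited for credit and comparison. The proof does not depend on any of them.

[BK] L. Bartholdi and M. Kassabov, *Groups with property (T) and many alternating group quotients*, arXiv:2308.14529.

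[CK] P.-E. Caprace and M. Kassabov, *Tame automorphism groups of polynomial rings with property (T) and infinitely many alternating group quotients*, arXiv:2210.00730.

[DJ] J. Dymara and T. Januszkiewicz, *Cohomology of buildings and their automorphism groups*, Invent. Math. 150 (2002).

[EJ] M. Ershov and A. Jaikin-Zapirain, *Property (T) for noncommutative universal lattices*, Invent. Math. 179 (2010).

[G] R. Gilman, *Finite quotients of the automorphism group of a free group*, Canad. J. Math. 29 (1977), 541–551.

[K1] M. Kassabov, *Symmetric groups and expander graphs*, Invent. Math. 170 (2007), 327–354. Numbering and constants refer to arXiv:math/0505624.

[K2] M. Kassabov, *Subspace arrangements and property T*, Groups Geom. Dyn. 5 (2011).

[Kn] S. Knabe, *Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets*, J. Stat. Phys. 52 (1988).

[KNO] M. Kaluba, P. W. Nowak and N. Ozawa, *$\mathrm{Aut}(F_5)$ has property (T)*, Math. Ann. 375 (2019).

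[MW] S. Maubach and R. Willems, *Polynomial automorphisms over finite fields: Mimicking non-tame and tame maps by the Derksen group*, arXiv:0912.3387.

[SS] R. Sauer and E. Schesler, with an appendix by F. Fournier-Facio, *Higher Brin–Thompson groups are Kazhdan*, arXiv:2610.09524.
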